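\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\bbC{{\mathbb C}}
\def\bbD{{\mathbb D}}
\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\se{\sigma_{\rm ess}}
\def\Aut{{\rm Aut}(\bbD)}

\begin{document}

\title[Prescribed essential spectra]{On prescribed essential spectra of Bergman-Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nonempty compact subset of $\bbC$ is the essential spectrum of a Toeplitz operator with a bounded symbol on the Bergman space $A^2(\bbD)$. With bounded harmonic symbols the same can be achieved inside an arbitrarily large disc.

For real symbols we realize every compact subset of $\bbR$ with nonempty interior, but we prove that no finite set with more than one point occurs. The reason is a rigidity theorem: a Toeplitz operator with a bounded symbol which is annihilated by a polynomial with simple zeros is scalar. In particular, there are no nontrivial Toeplitz idempotents.

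We also prescribe the band spectrum exactly on any simply connected periodic domain, and exclude degenerate bands for smooth real symbols supported away from the boundary.
\end{abstract}

\maketitle

\section{Introduction.}\label{sec1}

Which sets are essential spectra of Toeplitz operators $T_a$ with bounded symbols on the Bergman space $A^2(\bbD)$ of the unit disc? In the Hardy space only connected sets occur, see \cite{D}. In the Bergman space $\se(T_a)$ is still connected when $a$ is real and harmonic \cite{MS}, but Sundberg and Zheng \cite{SZ} found a complex harmonic symbol for which it has an isolated point.

The closest earlier work is that of Taskinen \cite{T}. For a periodic symbol on a periodic domain $\Pi$ with cell $\varpi$ he proved, in \cite[Theorem 4.1]{T}, the band formula
\begin{equation}\label{band}
\sigma(T_a)=\se(T_a)=\bigcup_{\eta\in[-\pi,\pi]}\sigma(T_{a,\eta}),
\end{equation}
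where $T_{a,\eta}$ acts on $\eta$-quasiperiodic functions on $\varpi$. His second main result, \cite[Theorem 5.1]{T}, solves the above problem approximately for finite subsets of $\bbR$. Given $x_1,\dots,x_N$ and a small $\varepsilon>0$, it provides a real symbol on $\bbD$ such that $\se(T_a)$ meets the $\varepsilon$-neighborhood of every $x_n$, and the unspecified rest of $\se(T_a)$ is separated from these pieces. Two questions are left open in \cite{T}: whether such examples exist with harmonic symbols, and whether the pieces are continua.

Our first main result, Theorem \ref{thA}, solves the problem exactly and in full generality: \emph{every nonempty compact set $K\subset\bbC$ equals $\se(T_a)$ for some bounded symbol $a$.} The symbol can be chosen real if $K\subset\bbR$ has an interior point. Taking for $K$ the union of $\{x_1,\dots,x_N\}$ and an interval disjoint from it, we obtain \cite[Theorem 5.1]{T} with no error $\varepsilon$ and with a prescribed remainder. Theorem \ref{thH} answers the question on harmonic symbols. For every compact $K$ there is a complex harmonic symbol whose essential spectrum consists of $K$ and a set as far away as we wish. This additional set cannot be avoided in general.

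It is natural to expect that real symbols produce all compact subsets of $\bbR$. Our second main result, Theorem \ref{thF}, disproves this: \emph{if $a$ is real and $\se(T_a)$ is finite, then it is a single point.} We deduce it from Theorem \ref{thR}, by which $p(T_a)=0$ forces $a$ to be constant if the polynomial $p$ has simple zeros. That theorem contains the case $T_aT_{1-a}=0$ of the zero product problem, which was solved for harmonic symbols in \cite{AC} and is open for general bounded symbols, see \cite{WZ}. Toeplitz projections of finite rank were excluded by Luecking \cite{L}. We do not obtain a characterization of the infinite sets which occur for real symbols.

In Section \ref{sec7} we return to formula \eqref{band}. Theorem \ref{thP} shows that on every simply connected periodic domain the set \eqref{band} can be any finite union of nondegenerate compact intervals. It also answers the question on continua affirmatively for $C^1$-symbols.

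We now fix the notation. The area measure $dA$ on $\bbD$ is normalized, $\|\cdot\|$ and $(\cdot|\cdot)$ refer to $L^2=L^2(\bbD,dA)$, and $A^2=A^2(\bbD)$. The Bergman projection and the Toeplitz operator with symbol $a\in L^\infty=L^\infty(\bbD)$ are
\[
Pf(z)=\int_\bbD\frac{f(w)}{(1-z\bar w)^2}\,dA(w),\qquad T_af=P(af).
\]
The set $\se(T)$ consists of those $\lambda$ for which $T-\lambda$ is not Fredholm. We write $\chi_E$ for the indicator of $E$, $d$ for the hyperbolic distance, $\Aut$ for the group of conformal automorphisms of $\bbD$, and
\[
\varphi_z(w)=\frac{z-w}{1-\bar zw},\qquad \ell(r)=\log\frac e{1-r}.
\]
If $\psi:\Omega'\to\Omega$ is conformal, then $f\mapsto\psi'\,f\circ\psi$ is a unitary equivalence between $T_a$ on $A^2(\Omega)$ and $T_{a\circ\psi}$ on $A^2(\Omega')$.

Closed balls of $L^\infty$ are compact and metrizable in the weak$^*$ topology. We denote weak$^*$ convergence by $a_n\rightharpoonup c$. It implies
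\begin{equation}\label{weak}
T_{a_n}\to T_c\ \text{strongly},\qquad a_n\circ\tau_n\rightharpoonup c\circ\tau\ \text{ if $\tau_n\to\tau$ in $\Aut$}.
\end{equation}
The first assertion need only be checked on bounded functions, where it follows from $|Pu(z)|\le C\|u\|_\infty\ell(|z|)$ and dominated convergence. The second follows by a change of variables. The set of \emph{limit symbols} of $a$ is
\[
\cL(a)=\bigcap_{r<1}{\rm cl}\,\{a\circ\tau:\ \tau\in\Aut,\ |\tau(0)|>r\},
\]
with weak$^*$ closures. It is invariant under $\Aut$. As a decreasing intersection of compact connected sets, it is compact and connected.

We shall use two known results. The first is \cite[Theorem B]{H}, which completes earlier work of Su\'arez \cite{Su}. It says that an operator in the Toeplitz algebra is Fredholm if and only if all its limit operators are invertible. Up to rotations, the limit operators of $T_a$ are the $T_c$ with $c\in\cL(a)$, so the result reads as follows.

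\begin{lemma}\label{lemH}
For every $a\in L^\infty$ we have $\se(T_a)=\bigcup_{c\in\cL(a)}\sigma(T_c)$.
\end{lemma}

The second is due to Sundberg and Zheng \cite{SZ}. A polynomial example is given in \cite[Theorem 4.1]{GZZ} and its proof.

\begin{lemma}\label{lemSZ}
There is a harmonic function $v$ on $\bbD$, continuous on $\overline\bbD$ and without zeros on $\partial\bbD$, such that $0$ is an isolated point of $\sigma(T_v)$.
\end{lemma}

\section{Preliminaries on localization and separated supports.}\label{sec2}

We begin with a version of the Schur test of Axler and Zheng \cite{AZ}. Let $\varrho(z)=(1-|z|^2)^{-1/2}$ and let $\Phi\ge0$. Substituting $w=\varphi_z(u)$ and integrating over circles gives
\begin{align}
\int_\bbD\frac{\Phi(|\varphi_z(w)|)}{|1-z\bar w|^2}\varrho(w)\,dA(w)
&=\varrho(z)\int_\bbD\frac{\Phi(|u|)\varrho(u)}{|1-\bar zu|}\,dA(u)\nonumber\\
&\le C\varrho(z)\int_0^1\frac{\Phi(r)\ell(r)}{\sqrt{1-r}}\,dr.\label{schur}
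\end{align}
For $c\in L^\infty$ put
\[
\cN(c)=\int_0^1\max_{|u|=r}|P\bar c(u)|\,\frac{\ell(r)}{\sqrt{1-r}}\,dr .
\]
Then $\cN(c)\le C\|c\|_\infty$. By dominated convergence, $c_n\rightharpoonup0$ implies $\cN(c_n)\to0$.

\begin{lemma}\label{lemS}
For all $a\in L^\infty$ and measurable $U\subset\bbD$,
\[
\|\chi_UT_a\|^2_{A^2\to L^2}\le C\|a\|_\infty\sup_{z\in U}\cN(a\circ\varphi_z).
\]
\end{lemma}

\begin{proof}
Let $k_w(z)=(1-z\bar w)^{-2}$. The integral kernel of $T_a$ is $k(z,w)=T_ak_w(z)=\overline{T_{\bar a}k_z(w)}$. Since $k_w$ is a multiple of $\varphi_w'$, conformal invariance gives $T_ak_w=k_w\cdot\big(P(a\circ\varphi_w)\big)\circ\varphi_w$. By \eqref{schur},
\begin{align*}
\int_\bbD|k(z,w)|\varrho(w)\,dA(w)&\le C\cN(a\circ\varphi_z)\varrho(z),\\
\int_\bbD|k(z,w)|\varrho(z)\,dA(z)&\le C\|a\|_\infty\varrho(w).
\end{align*}
Now apply the Schur test to $\chi_U(z)k(z,w)$.
\end{proof}

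The next two lemmas concern sums of symbols whose supports are far apart.

\begin{lemma}\label{lemSum}
Let $b\in L^\infty$ have compact support in $\bbD$, and let $K\subset\bbC$ be compact and nonempty. There are $\lambda_n\in K$ and $z_n\in\bbD$ such that the terms of $a=\sum_n\lambda_n\,b\circ\varphi_{z_n}$ have disjoint supports, the sum is locally finite, and
\[
\se(T_a)=\{\lambda\mu:\ \lambda\in K,\ \mu\in\sigma(T_b)\}.
\]
\end{lemma}

\begin{proof}
Choose $(\lambda_n)$ so that every point of $K$ is the limit of a subsequence. Choose $(z_n)$ so that the supports are disjoint and $d(z_m,z_n)\ge n$ for $m<n$.

Let $a\circ\tau_k\rightharpoonup c$, where $|\tau_k(0)|\to1$. If the distance from $\tau_k(0)$ to $\{z_n\}$ tends to infinity, then $c=0$. Otherwise we pass to a subsequence and find $n_k\to\infty$ such that $\varphi_{z_{n_k}}\circ\tau_k\to\tau\in\Aut$ and $\lambda_{n_k}\to\lambda\in K$. The supports of all other terms of $a\circ\tau_k$ leave every compact set, so $c=\lambda\, b\circ\tau$ by \eqref{weak}. Every $\lambda\in K$ occurs, with $\tau_k=\varphi_{z_{n_k}}$. Since $T_b$ is compact, $0\in\sigma(T_b)$, and Lemma \ref{lemH} gives the claim.
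\end{proof}

\begin{lemma}\label{lemDec}
For all $M,\delta>0$ there is $R>0$ with the following property. Suppose that the real symbols $a_j$ satisfy $|a_j|\le M\chi_{E_j}$, where $d(E_i,E_j)\ge R$ for $i\ne j$, and let $a=\sum_ja_j$. Then $\sigma(T_a)$ lies in the $\delta$-neighborhood of $\{0\}\cup\bigcup_j\sigma(T_{a_j})$.
\end{lemma}

\begin{proof}
Let $\lambda$ be outside this neighborhood and let $E=\bigcup_jE_j$. Write $T_a=YX$, where $X:A^2\to L^2(E)$ is multiplication by $a$ and $Y=P|_{L^2(E)}$. Write $T_{a_j}=Y_jX_j$ in the same way. As $T_{a_j}$ is self-adjoint, the operator
\[
(\lambda-X_jY_j)^{-1}=\lambda^{-1}\big(I+X_j(\lambda-T_{a_j})^{-1}Y_j\big)
\]
has norm at most $\delta^{-1}(1+M/\delta)$. The kernel of $XY-\bigoplus_jX_jY_j$ is bounded by $M|1-z\bar w|^{-2}$ and vanishes for $d(z,w)<R$. By \eqref{schur} and the Schur test, the norm of this difference is at most $M\epsilon(R)$, where $\epsilon(R)\to0$ as $R\to\infty$. Hence, for large $R$, the operator $\lambda-XY$ is invertible, and so is $\lambda-YX$.
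\end{proof}

\section{Prescribed essential spectrum: bounded symbols.}\label{sec3}

Our first main result is the following.

\begin{theorem}\label{thA}
Let $K\subset\bbC$ be compact and nonempty.

$(i)$ There is $a\in L^\infty\cap C^\infty(\bbD)$ with $\se(T_a)=K$.

$(ii)$ If $K\subset\bbR$ and $\lambda_0+q(K-\lambda_0)\subset K$ for some $\lambda_0\in K$ and $0<q<1$, then there is a real $a\in L^\infty$ with $\se(T_a)=K$.
\end{theorem}

The hypothesis of $(ii)$ holds if $K$ has an interior point in $\bbR$. It also holds for the middle third Cantor set.

In view of Lemma \ref{lemSum}, we need a compactly supported symbol with spectrum $\{0,1\}$. By \cite{L} it cannot be real. We shall make the matrix of the operator almost triangular and remove the unwanted eigenvalues by a recursion.

\begin{proposition}\label{propB}
There is $b\in C_c^\infty(\bbD)$ with $\sigma(T_b)=\{0,1\}$.
\end{proposition}

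\begin{proof}
Fix a smooth radial function $\beta\ge0$, $\beta\not\equiv0$, supported in $\{\frac14\le|z|\le\frac12\}$. The numbers $\gamma_m=(m+1)\int_\bbD\beta|z|^{2m}dA$ satisfy $0<\gamma_{m+1}\le\gamma_m/2$ for $m\ge0$. Consider
\[
h(z)=\sum_{n\ge0}h_nz^{n-1},\qquad h_0=-1,\qquad \sum_n|h_n|<\infty,
\]
and put $h_n=0$ for $n<0$. Then $\beta h\in C_c^\infty(\bbD)$ and
\[
T_{\beta h}z^n=\sum_{m\ge0}t_{mn}z^m,\qquad t_{mn}=\gamma_mh_{m-n+1}.
\]
In the orthonormal basis $\sqrt{n+1}\,z^n$ the matrix entries are bounded by $C\sqrt{(m+1)(n+1)}\,2^{-m-n}$, so $T_{\beta h}$ is of trace class. Its nonzero eigenvalues are the numbers $-1/\mu$, where $\mu$ runs through the zeros of
\[
\det(I+\mu T_{\beta h})=1+\sum_{n\ge1}D_n\mu^n ,
\]
see \cite[Chapter 3]{Si}. Here $D_n$ is the sum of the principal minors of order $n$ of $(t_{mn})$, since rescaling the basis does not change these minors.

A permutation $\pi$ contributes to a minor only if $\pi(m)\le m+1$ for all $m$. Its cycles are then of the form $i\to i+1\to\dots\to i+l-1\to i$. Such a cycle contributes the factor $h_l\gamma_i\cdots\gamma_{i+l-1}$, because its sign cancels $h_0^{l-1}$. Thus
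\begin{equation}\label{Dn}
D_n=\sum_{k=1}^n\ \sum_{\substack{l_1+\dots+l_k=n\\ l_i\ge1}}W(l_1,\dots,l_k)\,h_{l_1}\cdots h_{l_k}.
\end{equation}
The weight $W(l_1,\dots,l_k)$ is the sum of $\prod_{m\in I_1\cup\dots\cup I_k}\gamma_m$ over all disjoint intervals $I_1<\dots<I_k$ of nonnegative integers with lengths $l_1,\dots,l_k$.

Let $\Gamma_n=\gamma_0\cdots\gamma_{n-1}$. If the gaps preceding the intervals have lengths $g_1,\dots,g_k\ge0$, then the product is at most $2^{-(g_1+\dots+g_k)}\Gamma_n$. It equals $\Gamma_n$ if there are no gaps. Hence
\[
\Gamma_n\le W(l_1,\dots,l_k)\le2^k\Gamma_n .
\]

The coefficient $h_n$ occurs in \eqref{Dn} only in the term $W(n)h_n$. We may therefore set $h_1=1/32$ and determine $h_2,h_3,\dots$ successively so that the right-hand side of \eqref{Dn} vanishes for all $n\ge2$. Then
\[
|h_n|\le\sum_{k\ge2}2^k\sum_{l_1+\dots+l_k=n}|h_{l_1}|\cdots|h_{l_k}|,\qquad n\ge2 .
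\]
The sums $s_N=|h_1|+\dots+|h_N|$ thus satisfy $s_{N+1}\le\frac1{32}+\sum_{k\ge2}(2s_N)^k$, and induction gives $s_N\le\frac1{16}$. So the sequence $(h_n)$ is summable, as required. The determinant equals $1+D_1\mu$ with $D_1=h_1\sum_m\gamma_m>0$, and we take $b=\beta h/D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
For $(i)$, pick $\lambda_0\in K$, apply Lemma \ref{lemSum} to $K-\lambda_0$ and the symbol of Proposition \ref{propB}, and add the constant $\lambda_0$. For $(ii)$, do the same with $b=q^{-1}\chi_{\{|z|^2<q\}}$. This symbol satisfies $T_bz^n=q^nz^n$, so that
\begin{equation}\label{disc}
\sigma(T_b)=\{0\}\cup\{q^n:\ n\ge0\},
\end{equation}
and $K-\lambda_0$ is mapped into itself by multiplication with each of these numbers.
\end{proof}

\section{Prescribed essential spectrum: harmonic symbols.}\label{sec4}

\begin{theorem}\label{thH}
For every nonempty compact $K\subset\bbC$ and every $R>0$ there is a bounded harmonic function $a:\bbD\to\bbC$ such that
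\[
K\subset\se(T_a)\subset K\cup\{\lambda:\ |\lambda|>R\}.
\]
\end{theorem}

{\it Remarks.} $1^\circ$. Equality $\se(T_a)=K$ is impossible if $K\subset\bbR$ is disconnected. Indeed, the nontangential boundary values of $a$ are constant limit symbols and so belong to $\se(T_a)$. If they are real, then $a$ is real, and $\se(T_a)$ is connected by \cite{MS}.

$2^\circ$. Composing $v$ with a sparse Blaschke product is the method by which one isolated point is produced in \cite{SZ}. We add a slowly varying analytic function which moves this point through $K$.

\begin{proof}
We work on the half-plane $H=\{{\rm Re}\,\zeta>0\}$. Let $(\lambda_n)_{n\ge1}\subset K$ have every point of $K$ as a subsequential limit. Put $R_n=e^{n^2}$ and $S_n=e^{n^2+n}$ for $n\ge1$, put $S_0=0$, and define
\[
\beta_n(\zeta)=\frac{R_n-\zeta}{R_n+\zeta},\qquad B=\prod_{n\ge1}\beta_n,\qquad
g(\zeta)=\lambda_1+\sum_{j\ge1}\frac{(\lambda_{j+1}-\lambda_j)\zeta}{S_j+\zeta}.
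\]
The product converges uniformly on bounded subsets of $\overline H$, so $B$ is continuous there and unimodular on the imaginary axis. We have $|t+\zeta|\ge\max(t,|\zeta|)$ for $t>0$ and $\zeta\in H$. Hence, on $H_n=\{\zeta\in H: S_{n-1}\le|\zeta|\le S_n\}$,
\begin{align}
|B-(-1)^{n-1}\beta_n|&\le\sum_{j<n}\frac{2R_j}{|\zeta|}+\sum_{j>n}\frac{2|\zeta|}{R_j}\le Ce^{-n},\label{Best}\\
|g-\lambda_n|&\le C\Big(\frac{S_{n-1}}{|\zeta|}+\frac{|\zeta|}{S_n}\Big).\label{gest}
\end{align}
In particular $g$ is bounded. Take $v$ from Lemma \ref{lemSZ}, and $\delta>0$ such that $|v|\ge\delta$ on $\partial\bbD$ and $|\mu|\ge\delta$ for all $\mu\in\sigma(T_v)\setminus\{0\}$. We define the bounded harmonic symbol
\[
a=L\,v\circ B+g,\qquad\text{where } L\delta>R+\|g\|_\infty .
\]

A limit symbol $c$ of $a$ is a weak$^*$ limit of $a\circ\tau_k$, where $\tau_k:\bbD\to H$ are conformal and $\zeta_k=\tau_k(0)$ leaves every compact subset of $H$. Let $\zeta_k\in H_{n_k}$. We may assume that $B\circ\tau_k\to B_*$ and $g\circ\tau_k\to g_*$ locally uniformly, so that $c=Lv\circ B_*+g_*$. After passing to a subsequence, one of two cases occurs.

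In the first case $n_k\to\infty$ and $\sup_k|\beta_{n_k}(\zeta_k)|<1$. Then the maps $\beta_{n_k}\circ\tau_k$ stay in a compact subset of $\Aut$, and $|\tau_k|$ is comparable to $R_{n_k}$ on each compact subset of $\bbD$. By \eqref{Best} and \eqref{gest}, $B_*\in\Aut$ and $g_*$ is a constant $\lambda\in K$. Thus $\sigma(T_c)=\lambda+L\sigma(T_v)$, which consists of $\lambda$ and of points of modulus greater than $R$. Every $\lambda\in K$ arises in this way, with $\tau_k=\beta_{n_k}^{-1}$.

In the second case either $n_k$ is constant and $\zeta_k$ approaches the imaginary axis, or $n_k\to\infty$ and $|\beta_{n_k}(\zeta_k)|\to1$. Then $|B_*(0)|=1$, so $B_*$ is a unimodular constant. Hence $\sigma(T_c)=Lv(B_*)+\sigma(T_{g_*})\subset\{|\lambda|>R\}$.

The theorem now follows from Lemma \ref{lemH}.
\end{proof}

\section{Rigidity of finite spectra: statements and boundary behavior.}\label{sec5}

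We next show that Theorem \ref{thA}$(ii)$ is false without a hypothesis on $K$.

\begin{theorem}\label{thF}
Let $F\subset\bbR$ be a finite set with at least two points. For every $M>0$ there is $\varepsilon>0$ such that the Hausdorff distance between $\se(T_a)$ and $F$ is at least $\varepsilon$ for all real $a$ with $\|a\|_\infty\le M$. In particular, $\se(T_a)\ne F$ for every real $a\in L^\infty$.
\end{theorem}

The sets $F$ are dense among the nonempty compact subsets of $\bbR$. Consequently, the essential spectra of real symbols form a family of the first Baire category, although this family is dense by Theorem \ref{thA}$(ii)$. We derive Theorem \ref{thF} from the following result, where the symbol may be complex.

\begin{theorem}\label{thR}
Let $a\in L^\infty$. If $p(T_a)=0$ for a nonzero polynomial $p$ with simple zeros, then $a$ is constant.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thF} from Theorem \ref{thR}]
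Suppose that $a_n$ are real, $\|a_n\|_\infty\le M$ and $\se(T_{a_n})\to F$. Let $p(t)=\prod_{x\in F}(t-x)$. If $c_n\in\cL(a_n)$, then $\|p(T_{c_n})\|\to0$ by Lemma \ref{lemH} and self-adjointness. By \eqref{weak} and Theorem \ref{thR}, every weak$^*$ cluster point of $(c_n)$ is a constant belonging to $F$.

The sets $\cL(a_n)$ are connected, so along a subsequence they shrink to a single constant $x\in F$. Hence $\sup_{c\in\cL(a_n)}\cN(c-x)\to0$. Since $\cL(a_n)$ is invariant under $\Aut$, Lemma \ref{lemS} with $U=\bbD$ yields $\sup_{c\in\cL(a_n)}\|T_c-x\|\to0$. By Lemma \ref{lemH}, $F=\{x\}$, a contradiction.
\end{proof}

The proof of Theorem \ref{thR} has two parts. In the rest of this section we show that $a$ is asymptotically constant, in the weak$^*$ sense, along almost every radius. In Section \ref{sec6} we propagate this information into the disc. For $j\ge0$ let
\[
P_ja(\zeta)=\int_\bbD\frac{(1-|w|^2)^ja(w)}{(1-\zeta\bar w)^{j+2}}\,dA(w).
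\]
For a general bounded symbol these analytic functions may be unbounded.

\begin{lemma}\label{lemB}
If $p(T_a)=0$ for a nonzero polynomial $p$, then $P_ja$ and $P_j\bar a$ are bounded on $\bbD$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Since $T_{\bar a}=T_a^*$, it suffices to treat $a$. We assume that $\|a\|_\infty\le1$ and that $p$ is the monic minimal polynomial of $T=T_a$, of degree $N$.

Let $\cG\subset A^2$ be the Banach space of analytic functions with finite norm $\sup_z(1-|z|)^{1/4}|g(z)|$. For all $z,\zeta\in\bbD$, the Cauchy--Schwarz inequality on circles gives
\begin{equation}\label{FR}
\int_\bbD\frac{(1-|w|)^{-1/4}\,dA(w)}{|1-z\bar w||1-\zeta\bar w|}
\le2\int_0^1\frac{(1-r)^{-3/4}\,dr}{(1-|z|r)^{1/2}}\le\frac{16}{(1-|z|)^{1/4}} .
\end{equation}
Taking $\zeta=z$ shows that $\|T\|_{\cG\to\cG}\le16$.

Fix $m\ge1$ and $\zeta\in\bbD$. Let $V$ be the space of polynomials of degree less than $m$, and let $Jf\in V$ be the Taylor polynomial of $f$ at $\zeta$. With $x=(z-\zeta)\bar w/(1-\zeta\bar w)$ we have the identity
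\begin{align}
\frac1{(1-z\bar w)^2}={}&\sum_{j<m}\frac{(j+1)x^j}{(1-\zeta\bar w)^2}\nonumber\\
&+x^m\Big(\frac1{(1-z\bar w)^2}+\frac m{(1-z\bar w)(1-\zeta\bar w)}\Big).\label{taylor}
\end{align}
Put $\kappa(w)=\bar w(w-\zeta)/(1-\zeta\bar w)$, so that $|\kappa|\le1$. If $f=(z-\zeta)^mg$ with $g\in\cG$, then \eqref{taylor} yields $(I-J)Tf=(z-\zeta)^mSg$, where
\[
Sg(z)=\int_\bbD\Big(\frac1{(1-z\bar w)^2}+\frac m{(1-z\bar w)(1-\zeta\bar w)}\Big)(a\kappa^mg)(w)\,dA(w).
\]
By \eqref{FR}, $\|S\|_{\cG\to\cG}\le16(m+1)=:1/\epsilon$. This bound is independent of $\zeta$.

For $|t|<\epsilon$ let $\Delta(t)$ be the determinant of $J(I-tT)^{-1}:V\to V$. We claim that $\Delta(t)\ne0$. Suppose that $u\in V$ and that $f=(I-tT)^{-1}u\in\cG$ satisfies $Jf=0$. Then $f=(z-\zeta)^mg$ with $g\in\cG$. Applying $I-J$ to $f=u+tTf$ gives $g=tSg$. Hence $g=0$ and $u=0$, which proves the claim.

Let $q(t)=t^Np(1/t)$. Then $q(0)=1$, and $q$ has no zeros in $|t|<1$. Since $q(t)I=t^N(p(1/t)I-p(T))$, the function $q(t)(I-tT)^{-1}$ is a polynomial in $t$ of degree at most $N$. Therefore $q^m\Delta$ is a polynomial of degree at most $mN$, which equals $1$ at the origin and has no zeros in $|t|<\epsilon$. Factoring it shows that its derivative at $0$ has modulus at most $mN/\epsilon$. So $\Delta'(0)$ is bounded independently of $\zeta$.

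On the other hand, $\Delta'(0)$ is the trace of $JT:V\to V$. Using the basis $(z-\zeta)^j$ and \eqref{taylor}, we find
\[
\Delta'(0)=\sum_{j<m}(j+1)\int_\bbD\frac{a(w)\kappa(w)^j}{(1-\zeta\bar w)^2}\,dA(w).
\]
As $m$ is arbitrary, each of these integrals is a bounded function of $\zeta$. Finally, $1-\kappa(w)=(1-|w|^2)/(1-\zeta\bar w)$, so $P_ja$ is a linear combination of them.
\end{proof}

We write $\tau_r(u)=(u+r)/(1+ru)$ for $0\le r<1$.

\begin{lemma}\label{lemL}
Let $p(T_a)=0$ for a nonzero polynomial $p$. Then, for almost every $\zeta\in\partial\bbD$, the symbols $a\circ(\zeta\tau_r)$ converge weak$^*$ as $r\to1$ to a constant, which is a zero of $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemB} and Fatou's theorem, all $P_ja$ and $P_j\bar a$ have nontangential limits at almost every $\zeta$. We fix such a point and rotate it to $\zeta=1$. The weak$^*$ cluster set of $a\circ\tau_r$ as $r\to1$ is connected. So it suffices to show that each of its elements $c$ is a constant zero of $p$. Note that $p(T_c)=0$ by \eqref{weak}.

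A change of variables gives
\[
(P_ja)(\tau_r(v))=\int_\bbD a(\tau_r(u))\frac{(1-|u|^2)^j}{(1+ru)^{j+2}}\Big(\frac{1+rv}{1-v\bar u}\Big)^{j+2}dA(u).
\]
The left-hand side tends to a constant locally uniformly in $v$, so its derivative tends to zero. This means that
\[
\int_\bbD a(\tau_r(u))\frac{(1-|u|^2)^j(r+\bar u)}{(1+ru)^{j+2}(1-v\bar u)^{j+3}}\,dA(u)\to0 .
\]
For fixed $v$ and $j$ these kernels are bounded by $C|1+u|^{-1}$, so they converge in $L^1$ as $r\to1$. We pass to the limit along a sequence for which $a\circ\tau_r\rightharpoonup c$. Then we substitute $u=(i-s)/(i+s)$ and $v=(i-\nu)/(i+\nu)$, and regard $c$ as a function of $s=x+iy$ in the upper half-plane. Since $1-|u|^2=y|1+u|^2$, $|du/ds|=|1+u|^2/2$ and $(1+\bar u)/(1-v\bar u)=(i+\nu)/(\nu-\bar s)$, the result is
\begin{equation}\label{mom}
\int_{y>0}\frac{c(s)\,y^j}{(\nu-\bar s)^{j+3}}\,dx\,dy=0,\qquad j\ge0,\quad{\rm Im}\,\nu>0 .
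\end{equation}
The same holds for $\bar c$.

We claim that $c$ depends on $y$ only. For functions $\Psi(\xi,y)$ define
\[
\Lambda(\Psi)=\int_{y>0}c(s)\int_\bbR\Psi(\xi,y)e^{-i\xi x}\,d\xi\,dx\,dy .
\]
In terms of the Sobolev norm, $|\Lambda(\Psi)|\le C\int_0^\infty\|\Psi(\cdot,y)\|_{W^{1,2}(\bbR)}\,dy$. The function $(\nu-\bar s)^{-j-3}$ is a constant multiple of $\int_0^\infty\xi^{j+2}e^{i\xi(\nu-\bar s)}d\xi$. On the line ${\rm Im}\,\nu=1$, the integrand in \eqref{mom} has uniformly bounded $L^1$-norm. We may thus integrate \eqref{mom} along this line against any Schwartz function, which gives
\begin{equation}\label{mom2}
\Lambda\big(\phi(\xi)y^je^{-\xi y}\big)=0\qquad\text{for all }\phi\in C_c^\infty(0,\infty),\ j\ge0 .
\end{equation}
Let $\alpha>0$, let $\phi$ be supported in $[2\alpha,3\alpha]$, and let $t\in[2\alpha,3\alpha]$. In the expansion
\[
\phi(\xi)e^{-ty}=\sum_{j\ge0}\phi(\xi)\frac{(\xi-t)^j}{j!}\,y^je^{-\xi y}
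\]
the $W^{1,2}$-norms of the terms have sum at most $C(1+y)e^{-\alpha y}$. Hence \eqref{mom2} implies $\Lambda(\phi(\xi)e^{-ty})=0$. In other words, the Laplace transform of the bounded function $y\mapsto\int_\bbR c(x+iy)\hat\phi(x)\,dx$ vanishes on an interval. This function is therefore zero almost everywhere.

We apply this to a countable dense family of functions $\phi$ for each rational $\alpha$, and also to $\bar c$. It follows that for almost every $y$ the Fourier transform of the bounded function $c(\cdot+iy)$ is supported in $\{0\}$. So $c=c(y)$, as claimed.

By the Paley--Wiener theorem, $T_c$ is now unitarily equivalent to multiplication by
\[
\gamma(\xi)=2\xi\int_0^\infty c(y)e^{-2\xi y}\,dy
\]
on $L^2(0,\infty)$, see \cite{V}. Since $\gamma$ is continuous and $p(\gamma)=0$, it is identically equal to a zero $\lambda$ of $p$. The uniqueness of the Laplace transform gives $c=\lambda$.
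\end{proof}

\section{Rigidity of finite spectra: proof.}\label{sec6}

We now prove Theorem \ref{thR}. The idea is that multiplying $a$ by $e^{i\,{\rm Re}\,h}$, with $h$ bounded and analytic, only multiplies $T_a$ by invertible operators, whereas by Runge's theorem such factors can imitate a local change of the symbol.

We may take $p$ to be the minimal polynomial of $T=T_a$. One of its zeros is the limit in Lemma \ref{lemL} on a set of positive measure. After subtracting a constant from $a$, this zero is $0$. We assume $a\ne0$ and derive a contradiction.

Since $0$ is a simple zero of the minimal polynomial, the range $\cM$ of $T$ is closed, $A^2$ is the direct sum of $\cM$ and $\ker T$, and $T$ is invertible on $\cM$. Moreover, $\ker T$ and $\ker T^*=\cM^\perp$ are nontrivial. Let $Q$ be the projection onto $\cM$ along $\ker T$, so that $T=TQ$. Choose $\delta>0$ with
\begin{equation}\label{low}
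\|Tf\|\ge2\delta\|f\|,\qquad f\in\cM .
\end{equation}

\smallskip
{\bf Step $1^\circ$.} By Egorov's theorem there is a compact set $E\subsetneq\partial\bbD$ of positive measure such that $a\circ(\zeta\tau_r)\rightharpoonup0$ uniformly for $\zeta\in E$, with respect to a metric for the weak$^*$ topology. Let $\omega$ be the Poisson integral of $\chi_E$. It is nonconstant and $0<\omega<1$. Put $U_t=\{\omega>t\}$. We show that $\chi_{U_t}T:A^2\to L^2$ is compact for every $t>0$.

Let $z\in U_t$, and let $\zeta\in E$ be nearest to $z$. Estimating the Poisson integral gives $t<\omega(z)\le C(1-|z|)/|z-\zeta|$. Hence $d(z,|z|\zeta)\le C_t$, so $\varphi_z=(\zeta\tau_{|z|})\circ\vartheta_z$, where $\vartheta_z$ stays in a compact subset of $\Aut$. By \eqref{weak}, $a\circ\varphi_z\rightharpoonup0$ as $|z|\to1$ within $U_t$. Lemma \ref{lemS} now shows that $\|\chi_{U_t\cap\{|z|>r\}}T\|\to0$ as $r\to1$. Since $\chi_{\{|z|\le r\}}T$ is compact, so is $\chi_{U_t}T$.

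As $T$ is invertible on $\cM$, multiplication by $\chi_{U_t}$ is a compact operator $\cM\to L^2$.

\smallskip
{\bf Step $2^\circ$.} Let $t_0$ be the infimum of those $t\in(0,1]$ for which $a=0$ a.e.\ on $U_t$. It exists because $U_1=\emptyset$, and $t_0>0$ because $a\ne0$. The level set $\{\omega=t_0\}$ has area zero, so $a\chi_{U_t}\to0$ a.e.\ as $t\uparrow t_0$. The corresponding multiplication operators tend to zero strongly on $L^2$. By Step $1^\circ$, applied with $t_0/2$, they tend to zero in norm on $\cM$. We can thus fix $t\in(0,t_0)$ such that $U=U_t$ satisfies
\begin{equation}\label{small}
\|a\chi_Uf\|\le\tfrac14\delta\|f\|,\qquad f\in\cM .
\end{equation}
We shall prove that $a=0$ a.e.\ on $U$, which contradicts the definition of $t_0$.

\smallskip
{\bf Step $3^\circ$.} Let $D\subset U$ be a disc with center $z_0$ and radius $r_0$. We construct bounded analytic functions $h_n$ on $\bbD$ such that
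\begin{equation}\label{runge}
h_n\to\chi_D\ \text{in measure on }\bbD,\qquad h_n\to0\ \text{uniformly on }\bbD\setminus U .
\end{equation}
The compact sets $\overline\bbD\cup\{1+\frac1k\le|w|\le k,\ |{\rm Im}\,w|\ge\frac1k\}$ have connected complements. By Runge's theorem there are polynomials $e_k$ which tend to $0$ uniformly on $\overline\bbD$ and to $1$ pointwise on $\{|w|>1\}\setminus\bbR$. The polynomials $q_n(z)=1-e_n((z-z_0)/r_0)$ tend to $\chi_D$ a.e.

Let $\tilde\omega$ be a harmonic conjugate of $\omega$ and put $G=\exp(\omega-t+i\tilde\omega)$. This is a nonconstant bounded analytic function with $U=\{|G|>1\}$. Hence $e_k\circ G$ tends to $0$ uniformly on $\bbD\setminus U$ and to $1$ a.e.\ on $U$. The functions $h_n=q_n\cdot(e_{k(n)}\circ G)$ satisfy \eqref{runge} if $k(n)$ increases fast enough.

\smallskip
{\bf Step $4^\circ$.} For $0\le s\le1$ put $g=e^{ish_n}$ and $\psi=g/\bar g=e^{2is\,{\rm Re}\,h_n}$. Then $|\psi|=1$. Since $g$ and $1/g$ are bounded and analytic,
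\begin{equation}\label{fact}
T_{a\psi}=T_{1/g}^*\,T\,T_g=T_{1/g}^*\,T\,QT_g .
\end{equation}
Let $n$ be so large that $\|a\|_\infty|\psi-1|\le\delta/2$ on $\bbD\setminus U$ for all $s\in[0,1]$. By \eqref{small}, $\|a(\psi-1)f\|\le\delta\|f\|$ for $f\in\cM$. Hence \eqref{low} gives
\begin{equation}\label{low2}
\|T_{a\psi}f\|\ge\delta\|f\|,\qquad f\in\cM .
\end{equation}
By \eqref{fact} and \eqref{low2}, each of the operators $QT_g:\cM\to\cM$ is bounded below. They depend norm continuously on $s$, and for $s=0$ we get the identity. The semi-Fredholm index is constant along this path, so they are all invertible.

Fix nonzero functions $u\in\ker T$ and $u_*\in\ker T^*$. We have just seen that there is $f\in\cM$ with $QT_gf=QT_gu$. By \eqref{fact}, $T_{a\psi}(u-f)=0$. Together with \eqref{low2} and $Tu=0$ this gives
\[
\delta\|f\|\le\|T_{a\psi}u\|\le\|a(\psi-1)u\| .
\]
Since $T^*u_*=0$, we also have $\big(a(\psi-1)(u-f)\,\big|\,u_*\big)=0$. Consequently,
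\[
\Big|\int_\bbD a(\psi-1)u\bar u_*\,dA\Big|\le\delta^{-1}\|a(\psi-1)u\|\,\|a(\psi-1)u_*\| .
\]
We let $n\to\infty$. By \eqref{runge}, $\psi-1\to(e^{2is}-1)\chi_D$ boundedly and in measure. So
\[
|e^{2is}-1|\,\Big|\int_Dau\bar u_*\,dA\Big|\le C|e^{2is}-1|^2
\]
with $C$ independent of $s$. Letting $s\to0$ shows that the integral over $D$ vanishes. As $D\subset U$ was an arbitrary disc, $au\bar u_*=0$ a.e.\ on $U$. The zeros of $u$ and $u_*$ are isolated, so $a=0$ a.e.\ on $U$. This is the contradiction sought in Step $2^\circ$, and Theorem \ref{thR} is proved. \qed

\section{Spectral bands in periodic domains.}\label{sec7}

Let $\Pi$ be a simply connected domain which lies in a horizontal strip and satisfies $\Pi+1=\Pi$. A symbol on $\Pi$ is periodic if $a(z+1)=a(z)$. By Theorem \ref{thR}, the spectrum of $T_a$ is infinite for every nonconstant real $a$. The next result gives more precise information on the set \eqref{band}.

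\begin{theorem}\label{thP}
$(i)$ Let $K\subset\bbR$ be a nonempty compact set which is the closure of its interior. There is a real periodic $a\in L^\infty(\Pi)$ with $\sigma(T_a)=\se(T_a)=K$.

$(ii)$ Let $a\in C^1(\Pi)$ be real and periodic, and assume that its support meets $\{0\le{\rm Re}\,z\le1\}$ in a compact subset of $\Pi$. Then $T_a$ has no nonzero eigenvalues, and every nonzero point of $\sigma(T_a)$ lies in a nondegenerate interval contained in $\se(T_a)$.
\end{theorem}

{\it Remark.} Part $(ii)$ applies to the operators of \cite[Theorem 5.2]{T} whenever the generating symbol $b$ is $C^1$, for every width of the ligaments. In the proof of \cite[Theorem 5.1]{T} only finitely many moments of $b$ are prescribed, so $b$ can be taken smooth. With this choice the nonzero components are continua, as expected in \cite{T}. Our argument does not cover symbols which are merely bounded.

\begin{proof}
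The map $e^{2\pi iz}$ identifies $\Pi/\bbZ$ with a doubly connected domain which is bounded and stays away from $0$. This domain is conformally an annulus. Lifting, we get a conformal map from $\Pi$ onto a strip $\{|y|<h\}$ which commutes with $z\mapsto z+1$. We may thus assume that $\Pi$ is this strip, with the cell $\varpi=\{|x|<\frac12,\ |y|<h\}$. The lemmas proved for $\bbD$ apply to $\Pi$ by conformal invariance.

$(i)$ We may assume that $0$ lies in the interior $V$ of $K$. Choose $q\in(0,1)$ with $q^nK\subset V$ for all $n\ge1$. Choose $\lambda_n\in V$ so that every point of $K$ is a subsequential limit. For $z\in\Pi$, let $b_z$ be the symbol $b$ of \eqref{disc}, transplanted to $\Pi$ so that its support is a hyperbolic disc with center $z$. Put $a_0=0$ and
\[
a_n=a_{n-1}+\lambda_n\sum_{k\in\bbZ}b_{k+iy_n}.
\]
As $y_n\uparrow h$, the hyperbolic distances between the new discs, and from them to the earlier ones, tend to infinity uniformly. We choose $y_n$ inductively so that these distances exceed $n$ and $\sigma(T_{a_n})\subset V$. The latter is possible by Lemma \ref{lemDec}, because $\sigma(T_{a_{n-1}})\cup\lambda_n\sigma(T_b)$ is a compact subset of $V$.

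The pointwise limit $a$ of the $a_n$ is bounded, real and periodic, and $T_{a_n}\to T_a$ strongly. For real $\lambda$, the inequalities $\|(T_{a_n}-\lambda)f\|\ge{\rm dist}(\lambda,K)\|f\|$ pass to the limit, so $\sigma(T_a)\subset K$. Conversely, $\lambda b$ is a limit symbol of $a$ for every $\lambda\in K$. Hence $K\subset\se(T_a)$ by Lemma \ref{lemH}.

$(ii)$ We use complex values of the Floquet parameter, an idea due to Thomas \cite{Th}. The operator $T_{a,\eta}$ is the compression of multiplication by $a$ to the closed span in $L^2(\varpi)$ of the functions $e^{i\xi_kz}$, where $\xi_k=\eta+2\pi k$, $k\in\bbZ$. It is $2\pi$-periodic in $\eta$. These functions are orthogonal, with squared norms $w(\xi_k)$, where $w(\xi)=\sinh(2h\xi)/\xi$. The numbers $w_k=w(2\pi k)$ are comparable to $e^{4\pi h|k|}/(1+|k|)$. In the Riesz basis $w_k^{-1/2}e^{i\xi_kz}$, the matrix of $T_{a,\eta}$ is
\[
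M_{jk}(\eta)=\frac{\sqrt{w_j/w_k}}{w(\xi_j)}\int_\varpi a(z)\,e^{2\pi i(k-j)x}e^{-(\xi_j+\xi_k)y}\,dx\,dy .
\]
This expression is analytic for $0<{\rm Re}\,\eta<2\pi$. The symbol vanishes for $|y|>h'$ with some $h'<h$. Using $|\sinh\xi|\ge|\sinh{\rm Re}\,\xi|$, we obtain
\[
|M_{jk}(\eta)|\le C(1+|{\rm Im}\,\eta|)\,m_{jk},\qquad m_{jk}=\frac{e^{2\pi h'(|j|+|k|)}}{\sqrt{w_jw_k}},
\]
where $C$ is locally bounded in ${\rm Re}\,\eta$. Since $(m_{jk})$ is square summable, $M(\eta)$ is an analytic family of Hilbert--Schmidt operators on $\ell^2(\bbZ)$.

Now take $\eta=\pi+it$ with $t\ge1$ and integrate by parts in $y$. This replaces $a$ by $\partial_ya/(\xi_j+\xi_k)$, where $|\xi_j+\xi_k|\ge2t$. Hence $|M_{jk}(\pi+it)|\le Cm_{jk}$. Moreover, each entry tends to $0$ as $t\to\infty$ by the Riemann--Lebesgue lemma. It follows that $\|M(\pi+it)\|\to0$.

By the analytic Fredholm theorem, a given $\lambda\ne0$ therefore belongs to $\sigma(T_{a,\eta})$ for at most countably many real $\eta$. Since $T_a$ is the direct integral of the $T_{a,\eta}$, see \cite[Lemma 3.1]{T}, $\lambda$ is not an eigenvalue of $T_a$.

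Finally, the compact self-adjoint operators $T_{a,\eta}$, extended by zero to $L^2(\varpi)$, are norm continuous in $\eta$ by \cite[Lemma 3.2]{T}. So the $n$th positive and the $n$th negative eigenvalue, taken to be $0$ when absent, are continuous functions of $\eta$. By \eqref{band}, the ranges of these functions lie in $\se(T_a)$ and cover $\sigma(T_a)\setminus\{0\}$. We have shown that none of them is a nonzero constant, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P. Ahern, \v Z. \v Cu\v ckovi\'c, A theorem of Brown--Halmos type for Bergman space Toeplitz operators, J. Funct. Anal. 187 (2001), 200--210.

\bibitem{AZ} S. Axler, D. Zheng, Compact operators via the Berezin transform, Indiana Univ. Math. J. 47 (1998), 387--400.

\bibitem{D} R. G. Douglas, Banach algebra techniques in operator theory, 2nd ed., Springer, 1998.

\bibitem{GZZ} K. Guo, X. Zhao, D. Zheng, The spectral picture of Bergman-Toeplitz operators with harmonic polynomial symbols, arXiv:2007.07532.

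\bibitem{H} R. Hagger, Limit operators, compactness and essential spectra on bounded symmetric domains, J. Math. Anal. Appl. 470 (2019), 470--499; arXiv:1801.08442.

\bibitem{L} D. H. Luecking, Finite rank Toeplitz operators on the Bergman space, Proc. Amer. Math. Soc. 136 (2008), 1717--1723.

\bibitem{MS} G. McDonald, C. Sundberg, Toeplitz operators on the disc, Indiana Univ. Math. J. 28 (1979), 595--611.

\bibitem{Si} B. Simon, Trace ideals and their applications, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Su} D. Su\'arez, The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$, Indiana Univ. Math. J. 56 (2007), 2185--2232.

\bibitem{SZ} C. Sundberg, D. Zheng, The spectrum and essential spectrum of Toeplitz operators with harmonic symbols, Indiana Univ. Math. J. 59 (2010), 385--394.

\bibitem{T} J. Taskinen, On Bergman-Toeplitz operators in periodic planar domains, arXiv:2412.12551.

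\bibitem{Th} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973), 335--343.

\bibitem{V} N. L. Vasilevski, Commutative algebras of Toeplitz operators on the Bergman space, Birkh\"auser, 2008.

\bibitem{WZ} J. Wang, X. Zhao, Zero products of Toeplitz operators with harmonic symbols on the Bergman space of the unit ball, arXiv:2610.26139.

\end{thebibliography}

\end{document}
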